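# Gradient tracking algorithms: link failures and step size in large networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient tracking for minimizing a sum of $\mu$-strongly convex, $\ell$-smooth costs over a network whose links fail at random, independently from round to round. Let $\kappa=\ell/\mu$, and let $\gamma$ be the spectral gap of the mean network. With reliable links and lazy weights, the algorithm accepts a step size of order $1/\ell$ on every graph. We prove that link failures lower the worst-case threshold for mean square stability to the order $\max\{\sqrt\gamma,1/\kappa\}/\ell$. Hence a network-independent step size still exists, and its best order is $\mu/\ell^2$. We also prove that the worst-case convergence time, with the best step size, has order $\sqrt\kappa/\gamma+\kappa/\sqrt\gamma$. The guarantees hold on every graph, with arbitrary correlations among the failures in a round, provided each link works with probability bounded below. They are matched by quadratic costs on binary trees.

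## 1 Introduction

Many estimation and learning tasks in networks amount to minimizing a sum of costs, each known to a single node. Gradient tracking is one of the most widely used methods for this purpose. Each node keeps an estimate of the minimizer and an estimate of the average gradient, and averages both with its neighbors. The method reaches the exact solution with a constant step size, and it can be run on graphs that change over time.

Its behavior is much better understood on fixed graphs than on changing ones. On a fixed graph with suitable weights, the step size can be chosen without knowing the network. On changing graphs, the guarantees we know require a step size that vanishes at least linearly with the spectral gap, so that they deteriorate on large networks. A basic source of change, particularly in wireless communication, is the random failure of links. To our knowledge, it has remained open whether a network-independent step size survives such failures, and how much they slow the algorithm down.

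Our first contribution is the stability threshold under link failures. If each link works with probability bounded below, the algorithm converges linearly in mean square for every step size up to a constant times
$$
\frac1\ell\max\Big\{\sqrt\gamma,\ \frac1\kappa\Big\}.
$$
Conversely, beyond a larger constant times this value, it diverges in mean square on a binary tree. A single node with high curvature causes the divergence.

Our second contribution is the worst-case convergence time of the tuned algorithm, which is
$$
\Theta\Big(\frac{\sqrt\kappa}{\gamma}+\frac{\kappa}{\sqrt\gamma}\Big).
$$
On large networks, where $\gamma\le1/\kappa$, this time is proportional to $\sqrt\kappa$, although no momentum is added to the algorithm.

### Related works

Gradient tracking was developed in several forms, including those in [4, 12, 15]. We use the one called DIGing in [12].

On fixed graphs, network-independent step sizes were obtained for NIDS in [11], and for a family containing variants of gradient tracking in [2]. The latter paper gives a convergence time $O(\kappa+\gamma^{-2})$. Koloskova, Lin and Stich [8] obtain $\tilde O(\kappa/\gamma)$ for a close variant with lazy weights, and point out the difficulty of extending their analysis to time-varying graphs. Exact worst-case rates on fixed graphs are studied in [18].

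For deterministic graph sequences that are connected over bounded windows, Nedić, Olshevsky and Shi [12] prove linear convergence. Their time bound is proportional to $\kappa^{3/2}$ and to the inverse square of the gap. A recent analysis with stochastic gradients is given in [1]. With added acceleration, the bound becomes $O(\sqrt\kappa/\gamma^{3/2})$ in terms of the gap per round [10]. A different accelerated method attains $O(\sqrt\kappa/\gamma)$ when the graph is connected at every round [9]. These connectivity assumptions generally fail under random link failures. The works closest to our setting are those of Xu, Zhu, Soh and Xie [19] and of Pu and Nedić [14]. They analyze tracking methods on random networks, under sufficient conditions on the step size that depend on the network.

Our proofs use several known ideas. Treating a random channel as its mean plus multiplicative noise is standard in networked control [6]. Small-gain arguments for gradient tracking appear in [12], and dissipativity arguments in [7]. Our storage function is a variant of the primal-dual energy used for EXTRA [16]. The network-independent bound adapts the nonlinear interpolation method of Tartar [17], and we pass from summability to exponential decay by the argument of Datko [3]. All the needed versions are proved below.

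### Paper structure

Section 2 describes the algorithm and the failure model, and Section 3 develops the tools for the analysis. Section 4 proves convergence below the threshold. Section 5 proves the matching negative results, and Section 6 concludes.

### Notations and preliminaries

There are $N$ nodes. We write $\mathbf 1$ for the all-ones vector and $\Omega=I-N^{-1}\mathbf 1\mathbf 1^\top$. Network states are $N\times m$ matrices with one row per node. They carry the Frobenius inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. The semidefinite order is $\preceq$, and $L^\dagger$ is the pseudoinverse of $L$.

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. In recursions, $u$ and $u^+$ stand for $u(t)$ and $u(t+1)$.

## 2 Gradient tracking over unreliable links

Node $i$ holds a $\mu$-strongly convex cost $f_i:\mathbb R^m\to\mathbb R$ with $\ell$-Lipschitz gradient. The goal is to minimize $\sum_i f_i$. After a translation, we may assume that **the minimizer is $0$**. Let $\nabla F(x)$ be the matrix with rows $\nabla f_i(x_i)$.

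Communication at time $t$ is described by $W(t)=I-L(t)$. We assume that the matrices $L(t)$ are i.i.d. and symmetric, with
$$
L(t)\mathbf 1=0,\qquad 0\preceq L(t)\preceq I .
$$
For a weighted Laplacian, the upper bound holds when every node keeps at least half of the weight for itself. Define
$$
L=\mathbb E[L(t)],\qquad W=I-L,\qquad M(t)=L(t)-L .
$$
We assume that $\ker L$ is spanned by $\mathbf 1$, and we let $\gamma\in(0,1]$ be the smallest positive eigenvalue of $L$.

---

**Gradient Tracking Algorithm** – Parameter: $\alpha>0$

Choose any $x(0)$ and set $y(0)=\nabla F(x(0))$. For $t\ge0$:

1. $x(t+1)=W(t)x(t)-\alpha y(t)$
2. $y(t+1)=W(t)y(t)+\nabla F(x(t+1))-\nabla F(x(t))$

---

We measure the randomness of the network by a number $\sigma\ge1$ such that
$$
\mathbb E\big[M(t)L^\dagger M(t)\big]\preceq\sigma L. \tag{1}
$$
For link failures, $\sigma$ can be chosen independently of the graph.

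**Lemma 2.1 (Link failures).** *Let $L(t)=\sum_e\chi_e(t)\,w_e\,b_eb_e^\top$, where $b_e$ is the signed incidence vector of edge $e$, $w_e>0$, and $\chi_e(t)\in\{0,1\}$. If $\mathbb P[\chi_e(t)=1]\ge q>0$ for all $e$, then (1) holds with $\sigma=1/q$, whatever the dependence among edges.*

*Proof.* We have $L(t)\preceq L/q$. Thus $A=(L^\dagger)^{1/2}L(t)(L^\dagger)^{1/2}$ satisfies $0\preceq A\preceq I/q$, and so $A^2\preceq A/q$. Multiplying on both sides by $L^{1/2}$ gives $L(t)L^\dagger L(t)\preceq L(t)/q$. The left side of (1) equals $\mathbb E[L(t)L^\dagger L(t)]-L$, and the claim follows. ∎

This model includes independent failures, sleeping nodes, and random matchings in which every edge is selected with probability at least $q$.

We define the mean square rate as
$$
R=\sup_{x(0)}\ \limsup_{t\to\infty}\ \mathbb E\big[|x(t)|^2\big]^{1/t}.
$$
When $R<1$, we call $1/(1-R)$ the convergence time. We ask two questions. For which $\alpha$ is $R<1$ guaranteed? How small can the convergence time be made by tuning $\alpha$?

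## 3 Mathematical tools

In this section we rewrite the algorithm as an iteration on the mean network, driven by noise, and we estimate the response of that iteration.

### 3.1 Error dynamics

Set
$$
\varepsilon=\alpha\ell,\qquad h=\alpha\mu,\qquad G(x)=\alpha\big(\nabla F(x)-\nabla F(0)\big).
$$
The map $G$ is the gradient of an $h$-strongly convex function $\Phi$ with $\Phi(0)=0$. It is $\varepsilon$-Lipschitz, and by the standard inequalities for smooth convex functions [13],
$$
\langle G(u)-G(u'),u-u'\rangle\ \ge\ \max\big\{h|u-u'|^2,\ \varepsilon^{-1}|G(u)-G(u')|^2\big\}. \tag{2}
$$
With $Y=\alpha y$ and $P=Y-G(x)$, the algorithm becomes
$$
x^+=W(t)x-Y,\qquad P^+=P-L(t)Y,\qquad Y=P+G(x). \tag{3}
$$
Since $P(0)=\alpha\nabla F(0)$, optimality gives $\mathbf 1^\top P(0)=0$, and (3) preserves this identity. In Sections 3 and 4 we allow **any** deterministic initial state with $\mathbf 1^\top P(0)=0$.

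Let $\mathcal F_t$ be generated by $L(0),\dots,L(t-1)$, and let $\mathbb E_t$ be the conditional expectation given $\mathcal F_t$. A *noise* is a process $\eta$ such that $\eta(t)$ is $\mathcal F_{t+1}$-measurable and $\mathbb E_t\eta(t)=0$.

For $k\in\{\pm1,\pm2\}$, put $|u|_k^2=\langle u,L^ku\rangle$, where negative powers are powers of $L^\dagger$. We fix a finite horizon $n$ and write
$$
\|u\|^2=\sum_{t<n}\mathbb E|u(t)|^2,\qquad
\|u\|_k^2=\sum_{t<n}\mathbb E|u(t)|_k^2,\qquad
\langle\!\langle u,g\rangle\!\rangle=\sum_{t<n}\mathbb E\langle u(t),g(t)\rangle .
$$
All processes below are bounded on a finite horizon, so these sums are finite. None of our constants depends on $n$.

### 3.2 Dissipation on the mean network

Consider the linear system
$$
v^+=Wv-Y+\xi,\qquad P^+=P-LY-\eta,\qquad Y=P+g. \tag{4}
$$
Here $g$ is an adapted input, $\xi$ and $\eta$ are noises, and $\mathbf 1^\top P(0)=\mathbf 1^\top\eta=0$. Define the storage function
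$$
V(v,P)=|v|^2+|\Omega v-L^\dagger P|^2+4|P|_{-1}^2 .
$$

**Lemma 3.1 (Dissipation).** *Every solution of (4) with deterministic initial state satisfies*
$$
\mathbb EV(v(n),P(n))+\|v\|_1^2+2\langle\!\langle v,g\rangle\!\rangle
\le V(v(0),P(0))+8\|g\|^2+\sum_{t<n}\mathbb EV(\xi(t),-\eta(t)), \tag{5}
$$
$$
\|Y\|^2\le 2|P(0)|_{-1}^2+4\|g\|^2+2\|\eta\|_{-1}^2. \tag{6}
$$

*Proof.* First take one step without noise, in a scalar eigencomponent of $L$ with eigenvalue $\lambda\in(0,1]$. Using $P=Y-g$, we get
$$
\frac{(P^+)^2-P^2}{\lambda}=-2Y^2+2gY+\lambda Y^2\le-\tfrac12Y^2+2g^2. \tag{7}
$$
Let $z=v-P/\lambda$. Then $z^+=z-\lambda v$ and $\lambda z=\lambda v-Y+g$. Hence
$$
\begin{aligned}
(v^+)^2+(z^+)^2-v^2-z^2
&=-4\lambda v^2-2vg+(\lambda v+Y)^2+\lambda^2v^2\\
&\le-\lambda v^2-2vg+2Y^2 .
\end{aligned}
$$
Adding four times (7) bounds the increment of $V$ by $-\lambda v^2-2vg+8g^2$.

For $\lambda=0$ we have $P=0$ and $Y=g$, and the increment of $V$ is $-2vg+g^2$, which obeys the same bound.

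Both $V$ and $|P|_{-1}^2$ are quadratic forms. The noise therefore adds $\mathbb E_tV(\xi,-\eta)$ and $\mathbb E_t|\eta|_{-1}^2$, respectively, to their conditional increments. Summing over components and times gives (5) and (6). ∎

Inequality (5) charges the noise $\eta$ in the norm $\|\eta\|_{-2}$, which is expensive at small eigenvalues. For those we shall use a second estimate.

**Lemma 3.2 (Regularity).** *Let $\varepsilon\le1/8$. Consider (4) with $g=G(v)$, $\xi=0$ and zero initial state. Then*
$$
\|v\|_2^2+\|Y\|^2\lesssim h^{-1}\|\eta\|^2 .
$$

*Proof.* The processes
$$
a=v^+-v=-Lv-Y,\qquad Z=-LY,\qquad g'=G(v^+)-G(v)
$$
are adapted. Since $Y^+-Y=Z+g'-\eta$, they satisfy
$$
a^+=Wa-(Z+g')+\eta,\qquad Z^+=Z-L(Z+g')+L\eta .
$$
This is again a system of the form (4), with zero initial state. Moreover $V(\eta,L\eta)=|\eta|^2+4|\eta|_1^2\le5|\eta|^2$. By (2), we have $2\langle a,g'\rangle-8|g'|^2\ge h|a|^2$. Thus (5) gives
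$$
\mathbb E|a(n)|^2+h\|a\|^2\le5\|\eta\|^2. \tag{8}
$$

Put $K=2L-L^2$. Substituting $Z=La+L^2(v^+-a)$ in the equation for $a$ yields
$$
L^2v^+=a-a^+-Ka-g'+\eta. \tag{9}
$$
Let $\Psi(u)=\langle G(u),u\rangle-\Phi(u)$. Strong convexity gives $\Psi(u)\ge h|u|^2/2$. We also have
$$
\begin{aligned}
\langle v^+,a\rangle&=\langle v,a\rangle+|a|^2,\\
\langle v^+,Ka\rangle&\ge\tfrac12\langle v^+,Kv^+\rangle-\tfrac12\langle v,Kv\rangle,\\
\langle v^+,g'\rangle&\ge\Psi(v^+)-\Psi(v).
\end{aligned}
$$
The last line follows from $\Phi(v^+)-\Phi(v)\ge\langle G(v),a\rangle$.

Take the inner product of (9) with $v^+$, which is $\mathcal F_t$-measurable. Taking expectations and summing over $t<n$, we obtain
$$
\|v\|_2^2\le\|a\|^2-\mathbb E\langle v(n),a(n)\rangle-\frac h2\,\mathbb E|v(n)|^2
\le\|a\|^2+\frac{\mathbb E|a(n)|^2}{2h}.
$$
The result follows from (8) and $Y=-a-Lv$. ∎

### 3.3 Separating the noise

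Return to the algorithm (3), and define
$$
\zeta(0)=0,\qquad \zeta^+=W\zeta-M(t)x,\qquad v=x-\zeta,\qquad \eta=M(t)Y. \tag{10}
$$
Then $(v,P)$ solves (4) with $g=G(x)$ and $\xi=0$. In particular, $v^+=Wv-Y$ is $\mathcal F_t$-measurable.

**Lemma 3.3.** *The processes in (10) satisfy*
$$
\|\eta\|_{-1}^2\le\sigma\|Y\|_1^2,\qquad
\|\zeta\|^2\le\sigma\|x\|_1^2,\qquad
\|x\|_1\le5\|v\|_1,\qquad
\|v\|_2^2\le|x(0)|_1^2+\|Y\|^2 .
$$

*Proof.* The first inequality follows directly from (1).

For the second, note that $\mathbf 1^\top\zeta=0$ and that $(1-(1-\lambda)^2)/\lambda\ge1$ on $(0,1]$. Hence
$$
\mathbb E_t|\zeta^+|_{-1}^2\le|\zeta|_{-1}^2-|\zeta|^2+\sigma|x|_1^2,
$$
and it suffices to sum over $t$.

For the third, $L(t)^2\preceq L(t)$ implies $\mathbb E[M(t)^2]\preceq L-L^2\preceq K/2$. Therefore
$$
\mathbb E_t|\zeta^+|^2\le|\zeta|^2-\langle\zeta,K\zeta\rangle+\tfrac12\langle x,Kx\rangle .
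$$
Summing gives $\|K^{1/2}\zeta\|\le2^{-1/2}\|K^{1/2}x\|$. By the triangle inequality, $(1-2^{-1/2})\|K^{1/2}x\|\le\|K^{1/2}v\|$. We conclude using $L\preceq K\preceq2L$.

For the fourth, in an eigencomponent with $\lambda>0$, convexity of the square gives
$$
\lambda(v^+)^2=\lambda\big((1-\lambda)v+\lambda(-Y/\lambda)\big)^2\le\lambda v^2-\lambda^2v^2+Y^2 .
$$
Summing over components and times completes the proof. ∎

## 4 Step sizes below the threshold

By Lemma 3.3, the strength of the noise is controlled by the two disagreements
$$
X=\|x\|_1^2,\qquad Q=\|Y\|_1^2 .
$$
The noise in turn creates disagreement. We bound the gain of this loop in Subsection 4.1 and derive the rate in Subsection 4.2. Throughout the section, $\varepsilon\le1/16$ and $V_0=V(x(0),P(0))$.

### 4.1 The noise feedback loop

We begin with the effect of $X$ on $Q$. The factor $\varepsilon^2$ in the next lemma is what produces the square root in the threshold.

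**Lemma 4.1.** *We have*
$$
Q\lesssim|Y(0)|^2+\varepsilon|x(0)|_1^2+\varepsilon\|Y\|^2+\varepsilon^2\sigma X .
$$

*Proof.* Define the adapted processes
$$
U=P+G(v),\qquad r=G(v^+)-G(x),\qquad a=v^+-v=-Lv-Y .
$$
Then $U(0)=Y(0)$ and $U^+=W(t)Y+r$. Since $W(t)^2\preceq W(t)$,
$$
\begin{aligned}
\mathbb E_t|U^+|^2
&\le|Y+r|^2-|Y|_1^2-2\langle LY,r\rangle\\
&\le|Y+r|^2-\tfrac12|Y|_1^2+2|r|^2 .
\end{aligned}
$$
Now $Y+r=U+G(v^+)-G(v)$. The Lipschitz property of $G$ gives
$$
|Y+r|^2\le(1+\varepsilon)|U|^2+2\varepsilon|a|^2,\qquad
|U|\le|Y|+\varepsilon|\zeta|,\qquad
|r|\le\varepsilon(|a|+|\zeta|).
$$
Summing over time, we find
$$
Q\lesssim|Y(0)|^2+\varepsilon\|Y\|^2+\varepsilon\|a\|^2+\varepsilon^2\|\zeta\|^2 .
$$
By Lemma 3.3, $\|a\|^2\lesssim|x(0)|_1^2+\|Y\|^2$ and $\|\zeta\|^2\le\sigma X$. ∎

For the effect of $Q$ on $X$, we compare the algorithm with systems that receive only part of its noise. For $\theta\ge0$, let $\eta^\theta$ be the projection of $\eta$ onto the eigenspaces of $L$ with eigenvalue at most $\theta$. Let $(v^\theta,P^\theta,Y^\theta)$ be the solution in Lemma 3.2 driven by $\eta^\theta$. For $\theta=0$, this solution is identically zero. Put
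$$
B_\theta=V_0+\varepsilon\sigma X+\|\eta-\eta^\theta\|_{-2}^2 .
$$

**Lemma 4.2 (Comparison).** *For every $\theta\ge0$,*
$$
\|v-v^\theta\|_1^2+h\|v-v^\theta\|^2+h\|x-v^\theta\|^2+\varepsilon^{-1}\|G(x)-G(v^\theta)\|^2\lesssim B_\theta, \tag{11}
$$
$$
\|Y-Y^\theta\|^2\lesssim|P(0)|_{-1}^2+\varepsilon B_\theta+\sigma Q. \tag{12}
$$

*Proof.* The pair $(v-v^\theta,P-P^\theta)$ solves (4) with input $g=G(x)-G(v^\theta)$, noise $\eta-\eta^\theta$, and $\xi=0$. Its initial state is $(x(0),P(0))$.

Let $D=\langle\!\langle x-v^\theta,g\rangle\!\rangle$. By (2), $D$ bounds both $h\|x-v^\theta\|^2$ and $\varepsilon^{-1}\|g\|^2$. Consequently $8\|g\|^2\le D/2$, and
$$
2\langle\!\langle v-v^\theta,g\rangle\!\rangle
=2D-2\langle\!\langle\zeta,g\rangle\!\rangle
\ge\tfrac32D-2\varepsilon\|\zeta\|^2 .
$$
Since $V(0,u)\le5|u|_{-2}^2$, inequality (5) gives
$$
\|v-v^\theta\|_1^2+D\le V_0+2\varepsilon\|\zeta\|^2+5\|\eta-\eta^\theta\|_{-2}^2\lesssim B_\theta .
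$$
Moreover, $h\|v-v^\theta\|^2\le2D+2h\|\zeta\|^2\lesssim B_\theta$, because $h\le\varepsilon$. This proves (11). Inequality (12) follows from (6), (11) and Lemma 3.3. ∎

We can now close the loop.

**Proposition 4.3 (Small gain).** *There is an absolute constant $c\in(0,1/16]$ with the following property. If*
$$
\alpha\le\frac c\ell\,\max\Big\{\frac{\sqrt\gamma}{\sigma},\ \frac1{\sigma^2\kappa}\Big\}, \tag{13}
$$
*then $X\lesssim V_0+\sigma Q/\gamma$ and*
$$
Q\lesssim J+\varepsilon^2\sigma V_0,\qquad\text{where } J=|Y(0)|^2+\varepsilon|x(0)|_1^2+\varepsilon|P(0)|_{-1}^2 .
$$

*Proof.* Let $\delta=\max\{\gamma,h\}$. Since $\varepsilon^2/h=\varepsilon\kappa$, condition (13) implies
$$
\varepsilon\sigma\le c,\qquad \varepsilon^2\sigma^2\le c\,\delta. \tag{14}
$$
We claim that, for $c$ small enough,
$$
X\lesssim V_0+\frac{\sigma Q}{\delta},\qquad
\|Y\|^2\lesssim|P(0)|_{-1}^2+\varepsilon V_0+\sigma\Big(1+\frac\varepsilon\delta\Big)Q. \tag{15}
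$$

*Case $\delta=\gamma$.* We have $\|\eta\|_{-2}^2\le\sigma Q/\gamma$. Lemma 3.3 and (11) with $\theta=0$ give
$$
X\lesssim B_0\le V_0+\varepsilon\sigma X+\sigma Q/\gamma .
$$
By (14), the term $\varepsilon\sigma X$ can be absorbed on the left. This gives the first bound in (15), and also $B_0\lesssim V_0+\sigma Q/\gamma$. The second bound then follows from (12).

*Case $\delta=h$.* Set $\theta_j=2^{-j}h$ for $j\ge0$. Let $\Pi_0$ be the spectral projection of $L$ for $(h/2,1]$. For $j\ge1$, let $\Pi_j$ be the one for $(\theta_j/2,\theta_j]$. Then $|v|_1^2=\sum_j|\Pi_jv|_1^2$.

In band $j$ we split $v=v^{\theta_j}+(v-v^{\theta_j})$. For every $j\ge0$, this gives
$$
|\Pi_jv|_1^2\le\frac4{\theta_j}|v^{\theta_j}|_2^2
+\frac{2\theta_j}{h}\Big(|v-v^{\theta_j}|_1^2+h|v-v^{\theta_j}|^2\Big).
$$
Lemmas 3.2 and 4.2 imply
$$
\|v\|_1^2\lesssim\frac1h\sum_{j\ge0}\Big(\frac{\|\eta^{\theta_j}\|^2}{\theta_j}+\theta_jB_{\theta_j}\Big).
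$$
We have $\sum_j\theta_j=2h$. Moreover, for every $\lambda>0$,
$$
\sum_{j:\,\theta_j\ge\lambda}\frac1{\theta_j}\le\frac2\lambda,\qquad
\sum_{j:\,\theta_j<\lambda}\frac{\theta_j}{\lambda^2}\le\frac2\lambda .
$$
Applying these bounds to each eigencomponent of $\eta$, and then using Lemma 3.3, we get
$$
X\lesssim V_0+\varepsilon\sigma X+h^{-1}\|\eta\|_{-1}^2\le V_0+\varepsilon\sigma X+\sigma Q/h .
$$
Absorbing $\varepsilon\sigma X$ gives the first bound in (15).

Next, $\|\eta-\eta^h\|_{-2}^2\le\sigma Q/h$, so $B_h\lesssim V_0+\sigma Q/h$. Lemma 3.2 gives
$$
\|Y^h\|^2\lesssim h^{-1}\|\eta^h\|^2\le\|\eta\|_{-1}^2\le\sigma Q .
$$
Together with (12) for $\theta=h$, this proves the second bound in (15).

Finally, inserting (15) into Lemma 4.1 yields
$$
Q\lesssim J+\varepsilon^2\sigma V_0+\Big(\varepsilon\sigma+\frac{\varepsilon^2\sigma^2}{\delta}\Big)Q .
$$
By (14), the last term can be absorbed when $c$ is small enough. ∎

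### 4.2 Rate of convergence

**Theorem 4.4 (Convergence under link failures).** *Assume (1) and (13). There is an absolute constant $C$ such that, with*
$$
T=C\Big(1+\frac{(\sigma\alpha\ell)^2}{\gamma}\Big)\Big(\frac1{\alpha\mu}+\frac\sigma\gamma+\frac{\alpha\ell}{\gamma^2}\Big),
$$
*the Gradient Tracking Algorithm satisfies*
$$
\mathbb E|x(t)|^2\lesssim\frac{\sigma T}{\gamma^2}\Big(1-\frac1T\Big)^t\Big(|x(0)|^2+\alpha^2|\nabla F(0)|^2\Big)
$$
*for all $t\ge0$. In particular, $R\le1-1/T$ and $x(t)\to0$ almost surely.*

*Proof.* For a state $(x,P)$, with $Y=P+G(x)$, define
$$
\mathcal E(x,P)=|x|^2+|P|_{-2}^2+\frac\sigma\gamma\big(|Y|^2+|x|_2^2\big).
$$
Let $\mathcal E_0$ be its initial value, and put $\Lambda=(1+\varepsilon^2\sigma^2/\gamma)\,\mathcal E_0$. Clearly $V_0\lesssim\mathcal E_0$. The inequalities
$$
|x|_1^2\le|x|\,|x|_2,\qquad|P|_{-1}^2\le|P|\,|P|_{-2},\qquad|P|\le|Y|+\varepsilon|x|
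$$
give
$$
J\lesssim|Y(0)|^2+|x(0)|_2^2+\varepsilon^2\big(|x(0)|^2+|P(0)|_{-2}^2\big).
$$
Proposition 4.3 therefore yields $\sigma Q/\gamma\lesssim\Lambda$ and $X\lesssim\Lambda$. Hence $B_0\lesssim\Lambda$. By Lemma 4.2 with $\theta=0$, and since $\|x\|_2^2\le X$,
$$
\|x\|^2\lesssim\Lambda/h,\qquad\|G(x)\|^2\lesssim\varepsilon\Lambda,\qquad\|Y\|^2+\|x\|_2^2\lesssim\Lambda. \tag{16}
$$

It remains to bound $\|P\|_{-2}$. The process $u=L^\dagger P$ satisfies $u^+=Wu-\Omega G(x)-L^\dagger\eta$, and $|Wu|\le(1-\gamma)|u|$. Thus
$$
\mathbb E_t|u^+|^2\le(1-\gamma)|u|^2+\gamma^{-1}|G(x)|^2+\mathbb E_t|\eta|_{-2}^2 .
$$
Summing over time gives
$$
\|P\|_{-2}^2\lesssim\big(\gamma^{-1}+\varepsilon\gamma^{-2}\big)\Lambda. \tag{17}
$$

Let $S(x,P)=\sum_{t\ge0}\mathbb E\,\mathcal E(x(t),P(t))$ for the process (3) started at $(x,P)$. Letting $n\to\infty$ in (16) and (17), we obtain $\mathcal E\le S\le T\mathcal E$ at every state with $\mathbf 1^\top P=0$. By the Markov property,
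$$
\mathbb E_tS(x^+,P^+)=S(x,P)-\mathcal E(x,P)\le(1-1/T)\,S(x,P).
$$
Hence $\mathbb E|x(t)|^2\le T(1-1/T)^t\mathcal E_0$. For $P(0)=\alpha\nabla F(0)$, we have
$$
\mathcal E_0\lesssim\sigma\gamma^{-2}\big(|x(0)|^2+\alpha^2|\nabla F(0)|^2\big),
$$
which proves the stated bound. Almost sure convergence follows because $\sum_t|x(t)|^2$ has finite expectation. ∎

**Corollary 4.5 (Two choices of step size).** *Let $c$ be as in Proposition 4.3.*

1. *Under the model of Lemma 2.1, every $\alpha\le c\,q^2\mu/\ell^2$ gives $R<1$ on every connected graph.*
2. *Under (1), the choice $\alpha=\dfrac{c}{\sigma\ell}\min\{\sqrt\gamma,\ \gamma\sqrt\kappa\}$ gives*
$$
\frac1{1-R}\le T\lesssim\sigma\Big(\frac{\sqrt\kappa}\gamma+\frac\kappa{\sqrt\gamma}\Big).
$$

*Proof.* Both choices satisfy (13). For the second, we have $\sigma^2\varepsilon^2\le\gamma$ and $\varepsilon/\gamma^2\le\sqrt\kappa/\gamma$, while $1/h=(\sigma/c)\max\{\kappa/\sqrt\gamma,\sqrt\kappa/\gamma\}$. ∎

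**Example 4.6 (Ring graph).** Take a ring with edge weights $1/4$, whose links work with a fixed probability $q$. Then $\gamma=\Theta(N^{-2})$. Step sizes of order $1/(N\ell)$ are admissible for every $\kappa$. The tuned algorithm has convergence time $O(N^2\sqrt\kappa+N\kappa)$.

**Remark 4.1 (Reliable links).** If $M(t)=0$, then $\zeta=\eta=0$, and the proof of Lemma 4.2 gives (11) with $V_0$ in place of $B_0$. The argument of Theorem 4.4 then applies with $\mathcal E=|x|^2+|P|_{-2}^2$, for every $\varepsilon\le1/16$. It gives $T\lesssim1/h+1/\gamma+\varepsilon/\gamma^2$, which is $O(\kappa+\sqrt\kappa/\gamma)$ after tuning. The next section shows that link failures rule out both this range of step sizes and this time bound.

## 5 Step sizes above the threshold

We now take the complete binary tree on $N\ge3$ nodes. Each edge has weight $1/6$ and works with probability $1/2$, independently of the others. With $w=1/12$, we have
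$$
L=w\sum_eb_eb_e^\top,\qquad M(t)=w\sum_e\tau_e(t)\,b_eb_e^\top,
$$
where the $\tau_e(t)$ are independent uniform signs. The degrees are at most three, so $L(t)\preceq I$. By Lemma 2.1, we may take $\sigma=2$.

### 5.1 The mean network

Let $b_1,b_2$ be the incidence vectors of the two edges at the root, both with entry $-1$ at the root, and put $\bar b=b_1-b_2$. Let $\psi$ equal $1$ on the first subtree, $-1$ on the second, and $0$ at the root. Then
$$
L\psi=w\bar b,\qquad\mathbf 1^\top\psi=0,\qquad|\psi|^2=N-1. \tag{18}
$$

The gap of the binary tree has order $1/N$; see [5]. Specifically,
$$
\frac w{2N}\le\gamma\le\frac{2w}{N-1}. \tag{19}
$$
The upper bound is the Rayleigh quotient of $\psi$. For the lower bound, an edge at depth $j\ge1$ has at most $2^{-j}N$ nodes below it. Applying Cauchy–Schwarz with weights $2^{-j/2}$ along each path to the root gives
$$
|\Omega u|^2\le\sum_i(u_i-u_{\rm root})^2\le2N\sum_e(b_e^\top u)^2 .
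$$

Consider the noiseless iteration with uniform curvature,
$$
v^+=Wv-P-hv,\qquad P^+=P-L(P+hv). \tag{20}
$$
Let $\varphi_k$ be the value of $\bar b^\top v(k)$ when $(v(0),P(0))=(\bar b,0)$. Let $\omega_k$ be its value when $(v(0),P(0))=(0,\bar b)$.

**Lemma 5.1 (Impulse responses).** *If $h\le1/4$, then*
$$
\sum_{k\ge0}\varphi_k^2\lesssim1,\qquad\frac1{\gamma+h}\lesssim\sum_{k\ge0}\omega_k^2<\infty .
$$

*Proof.* Apply (5) with $g=hv$, noting that $2h\ge8h^2$. Both trajectories are bounded, and each satisfies $\sum_k|v(k)|_1^2\le V(v(0),P(0))$. Since $(\bar b^\top v)^2\le(2/w)|v|_1^2$ and $V(\bar b,0)=4$, the upper bounds follow.

For the second trajectory and $s>0$, put $\hat v=\sum_k(1+s)^{-k-1}v(k)$, and define $\hat P$ in the same way. Then (20) gives
$$
\hat P=-\big((s+h)I+L\big)\hat v,\qquad(sI+L)\hat P+hL\hat v=\bar b .
$$
Therefore $\hat v=-\big[(sI+L)^2+hsI\big]^{-1}\bar b$.

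Choose $s=\gamma^2/(\gamma+h)$. Then $s\le\gamma$ and $hs\le\gamma^2$, so $(s+\lambda)^2+hs\le5\lambda^2$ for all $\lambda\ge\gamma$. By (18),
$$
|\bar b^\top\hat v|=w^{-2}\big\langle\psi,\ L^2\big[(sI+L)^2+hsI\big]^{-1}\psi\big\rangle\ge\frac{N-1}{5w^2}.
$$
On the other hand, Cauchy–Schwarz gives $|\bar b^\top\hat v|^2\le(2s)^{-1}\sum_k\omega_k^2$. Hence $sN^2\lesssim\sum_k\omega_k^2$, and (19) completes the proof. ∎

### 5.2 One node with high curvature

**Proposition 5.2 (Divergence).** *Let $m=1$. Give the root the cost $\ell x^2/2$ and every other node the cost $\mu x^2/2$. There is an absolute constant $C_0$ such that $R>1$ whenever $h\le1/4$ and $\varepsilon\ge C_0(\sqrt\gamma+1/\kappa)$.*

*Proof.* Here $G(x)=Hx$, where $H$ is diagonal with entry $\varepsilon$ at the root and $h$ elsewhere. Take $x(0)$ with $b_1^\top x(0)\ne0$. Choose $\beta\in[1/2,1)$ such that $\sum_k\beta^k\omega_k^2\ge\frac12\sum_k\omega_k^2$.

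Suppose that $R\le1$. Then $\sum_t\beta^t\mathbb E|x(t)|^2$ is finite, and the same holds for $Y=W(t)x-x^+$. Thus the quantities
$$
X_*=\sum_{t\ge0}\beta^t\sum_{i=1,2}\mathbb E\big(b_i^\top x(t)\big)^2,\qquad
Q_*=\sum_{t\ge0}\beta^t\sum_{i=1,2}\mathbb E\big(b_i^\top Y(t)\big)^2
$$
are finite, and $X_*>0$. We bound each of them in terms of the other.

*First bound.* By (3),
$$
Y^+-\mathbb E_tY^+=-M(t)Y-HM(t)x .
$$
We have $|b_i|^2=2$ and $b_i^\top Hb_i=\varepsilon+h$. In $b_i^\top Y^+$, the sign of the $i$-th root edge therefore has coefficient $-w\big(2b_i^\top Y+(\varepsilon+h)b_i^\top x\big)$. Independence of the signs gives
$$
\mathbb E\big(b_i^\top Y^+\big)^2\ge w^2\,\mathbb E\big(2b_i^\top Y+(\varepsilon+h)b_i^\top x\big)^2 .
$$
Consequently,
$$
\varepsilon^2\,\mathbb E(b_i^\top x)^2\le2w^{-2}\,\mathbb E(b_i^\top Y^+)^2+8\,\mathbb E(b_i^\top Y)^2 .
$$
Summing with weights $\beta^t$, and using $\beta\ge1/2$, we obtain
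$$
\varepsilon^2X_*\lesssim Q_*. \tag{21}
$$

*Second bound.* Let $\Pi$ be the orthogonal projection onto the vectors that change sign when the two subtrees are exchanged. It commutes with $L$ and $H$. Such vectors vanish at the root, so $\Pi H=h\Pi$. Moreover, $\Pi b_1=-\Pi b_2=\bar b/2$ and $\bar b^\top x=\bar b^\top\Pi x$.

The pair $(\Pi x,\Pi P)$ therefore obeys (20) with the added noise $(-\Pi M(t)x,\,-\Pi M(t)Y)$. By variation of constants, $\bar b^\top x(t)$ is a deterministic number plus a sum of terms $\tau_e(k)\,c_{e,k,t}$ over edges $e$ and times $k<t$. Each coefficient $c_{e,k,t}$ is $\mathcal F_k$-measurable, so these terms are centered and pairwise orthogonal. For the two root edges, the coefficients are
$$
\mp\frac w2\Big(\varphi_{t-k-1}\,b_i^\top x(k)+\omega_{t-k-1}\,b_i^\top Y(k)\Big).
$$
Keep only these terms in the second moment, and use $(A+B)^2\ge B^2/2-A^2$. This gives
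$$
2X_*\ge\sum_t\beta^t\,\mathbb E\big(\bar b^\top x(t)\big)^2
\ge\frac{w^2\beta}4\Big(\frac{Q_*}2\sum_k\beta^k\omega_k^2-X_*\sum_k\varphi_k^2\Big).
$$
By Lemma 5.1 and the choice of $\beta$,
$$
Q_*\lesssim(\gamma+h)X_*. \tag{22}
$$

Together, (21) and (22) imply $\varepsilon^2\lesssim\gamma+\varepsilon/\kappa$. Hence $\varepsilon\lesssim\sqrt\gamma+1/\kappa$, which contradicts the hypothesis if $C_0$ is large enough. ∎

Adding two coordinates gives a single instance that limits all step sizes at once.

**Theorem 5.3 (Tightness).** *Take the binary tree above, of any depth, and any $0<\mu\le\ell$. For $u\in\mathbb R^3$, let*
$$
f_i(u)=\tfrac12\big(\nu_iu_1^2+\mu u_2^2+\ell u_3^2\big),
$$
*where $\nu_i=\ell$ at the root and $\nu_i=\mu$ elsewhere. There is an absolute constant $C_1$ such that:*

1. *$R>1$ whenever $\alpha\ell\ge C_1(\sqrt\gamma+1/\kappa)$;*
2. *for every $\alpha>0$,*
$$
1-R\lesssim\Big(\frac{\sqrt\kappa}\gamma+\frac\kappa{\sqrt\gamma}\Big)^{-1}.
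$$

*Proof.* The three coordinates evolve separately, and $P(0)=0$. Starting the second or the third coordinate from $\mathbf 1$ gives the trajectory $(1-h)^t\mathbf 1$ or $(1-\varepsilon)^t\mathbf 1$, respectively. Thus
$$
R\ge\max\{(1-h)^2,(1-\varepsilon)^2\}. \tag{23}
$$

Take $C_1=\max\{C_0,16\}$, and suppose $\varepsilon\ge C_1(\sqrt\gamma+1/\kappa)$. If $\varepsilon>2$, then $R>1$ by (23). Otherwise $h=\varepsilon/\kappa\le\varepsilon^2/C_1\le1/4$, and Proposition 5.2 applies to the first coordinate. This proves the first claim.

For the second claim, start the third coordinate from a unit eigenvector of $L$ with eigenvalue $\gamma$. The components $v,p$ of $\mathbb Ex,\mathbb EP$ along this vector obey
$$
v^+=(1-\gamma-\varepsilon)v-p,\qquad p^+=(1-\gamma)p-\gamma\varepsilon v,
$$
with $v(0)=1$ and $p(0)=0$. The equation $(\gamma-r)^2=\varepsilon r$ has a root $r\in(0,\gamma)$, and this root satisfies $r\le\gamma^2/\varepsilon$. Substitution shows that $(\gamma-r)v-p$, which is initially nonzero, is multiplied by $1-r$ at each step.

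Since $p$ is a fixed linear combination of $v$ and $v^+$, it follows that $\limsup_t|v(t)|^{1/t}\ge1-r$. Jensen's inequality gives $R\ge(1-r)^2$. Together with (23), this yields
$$
1-R\le2\min\{h,\gamma^2/\varepsilon\}\le2\gamma/\sqrt\kappa .
$$

If $\kappa\le1/\gamma$, then $\kappa/\sqrt\gamma\le\sqrt\kappa/\gamma$, and the claim follows. If $\kappa>1/\gamma$, the larger term is $\kappa/\sqrt\gamma$, and $1/\kappa\le\sqrt\gamma$. By the first claim, either $R>1$ or $\varepsilon\le2C_1\sqrt\gamma$. In the latter case, $1-R\le2h\le4C_1\sqrt\gamma/\kappa$. ∎

**Remark 5.1 (Sharpness).** By (19), the gaps of binary trees realize every order of magnitude in $(0,1]$. Hence, for each fixed $\sigma\ge2$, condition (13) and the time bound in Corollary 4.5 have the best possible dependence on $\gamma$ and $\kappa$. Letting the depth grow shows that a step size valid on all graphs must be $O(\mu/\ell^2)$.

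**Remark 5.2 (First moments).** For the costs in Theorem 5.3, $\mathbb Ex(t)$ follows the algorithm on the mean network. By Remark 4.1, it tends to zero whenever $\alpha\ell\le1/16$. In the range $C_1(\sqrt\gamma+1/\kappa)\le\alpha\ell\le1/16$, the mean therefore converges while the algorithm is unstable in mean square.

## 6 Conclusion

We have determined, up to constants, the worst-case step size threshold and convergence time of gradient tracking under random link failures. Step sizes of order $1/\ell$, which are safe on reliable networks, can be unstable on unreliable ones. Step sizes of order $\mu/\ell^2$ remain safe on every graph. After tuning, the time bound for reliable links is preserved when $\kappa\le1/\gamma$. For larger condition numbers, the worst-case time rises from $O(\kappa+\sqrt\kappa/\gamma)$ to $\Theta(\kappa/\sqrt\gamma)$.

Some questions remain. We have not optimized the dependence on $\sigma$, which matters when links are rarely active. Our negative results concern second moments, and the almost sure threshold may be higher. It would also be of interest to find the threshold on particular graphs, such as rings and grids, and to treat failures that are asymmetric or correlated in time.
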